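\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title[Prescribing the blow-ups]{Prescribing the blow-ups in a two-phase free boundary problem for harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h=d\omega^-/d\omega^+$ compare the harmonic measures of complementary NTA domains. Badger, Engelstein, and Toro showed by example that the boundary can have several blow-ups at one point when $\log h$ is only continuous. We determine all of the possibilities. The families of blow-ups are exactly the zero sets of continua of homogeneous harmonic polynomials of one degree whose nodal domains are NTA with uniform constants. The cones may have non-isolated singularities and need not be homeomorphic to each other. Every such family occurs when $\log h$ barely fails to be Dini continuous, whereas Dini continuity forces uniqueness. Uniformity of the NTA constants is automatic precisely when the dimension is at most three or the degree is at most two.
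\end{abstract}

\maketitle

\section{Introduction}

In this paper, we describe every family of blow-ups that can occur at a point in the two-phase problem for harmonic measure with continuous data. Let $n\geq2$, and let $\Omega^+=\Omega\subset\RR^n$ and $\Omega^-=\RR^n\setminus\overline\Omega$ be unbounded NTA domains \cite{JK}. Denote their harmonic measures by $\omega^\pm$ and their Green functions, extended by zero, by $u^\pm$. Suppose that $\omega^+$ and $\omega^-$ are mutually absolutely continuous, and put
\[ h=\frac{d\omega^-}{d\omega^+}. \]
A \emph{blow-up} at $Q\in\partial\Omega$ is a limit of $(\partial\Omega-Q)/r_i$, with $r_i\downarrow0$, in the Attouch--Wets (local Hausdorff) topology. The set of all blow-ups at $Q$ is $\Tan(\partial\Omega,Q)$.

If $\log h\in C(\partial\Omega)$, then by work of Kenig and Toro \cite{KT2} and Badger \cite{B}, each blow-up at $Q$ is the zero set $\Sigma_p$ of a homogeneous harmonic polynomial (hhp) $p$, whose degree $d$ depends only on $Q$. If $\log h$ is H\"older continuous, the blow-up is unique \cite{E,BET2}. Badger, Engelstein, and Toro \cite[Theorem 1.1]{BET3} proved that continuity alone does not give uniqueness. Their two examples lie in $\RR^3$. In one, the blow-ups are the planes through a fixed line; in the other, they are the rotations of Szulkin's cubic cone about an axis. They remark that rotation also works in higher degrees. They then ask whether every continuum of hyperplanes occurs \cite[Question 4.2]{BET3}, and whether every continuum in
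\[ \mathscr H_{n,d}=\{p \text{ an hhp of degree $d$ on $\RR^n$}:\ \{p>0\}\text{ and }\{p<0\}\text{ are NTA domains}\} \]
occurs \cite[Question 4.3]{BET3}.

Let $\cS_d$ be the set of hhp of degree $d$ with norm one in $L^2(\Sph^{n-1})$. Call $\cC\subset\cS_d$ \emph{uniformly NTA} if the sets $\{\pm p>0\}$, $p\in\cC$, are NTA domains with a common constant.

\begin{theorem}\label{t:main}
For a nonempty family $\mathcal T$ of closed subsets of $\RR^n$, the following are equivalent.
\begin{enumerate}[(i)]
\item There are complementary NTA domains with $\log h\in C(\partial\Omega)$ and a point $Q\in\partial\Omega$ such that $\Tan(\partial\Omega,Q)=\mathcal T$.
\item There are $d\geq1$ and a compact, connected, uniformly NTA set $\cC\subset\cS_d$ such that $\mathcal T=\{\Sigma_p:p\in\cC\}$.
\end{enumerate}
\end{theorem}

The transition from uniqueness to arbitrary behavior takes place at the Dini condition.

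\begin{theorem}\label{t:dini}
\begin{enumerate}[(a)]
\item Let $\mu:(0,1]\to(0,\infty)$ be continuous and nondecreasing, with
\begin{equation}\label{e:mu}
\int_0^1\mu(r)\frac{dr}{r}=\infty\quad\text{and}\quad\lim_{r\downarrow0}\frac{\mu(r)}{r^a}=\infty\ \text{ for every }a>0.
\end{equation}
Then every family in Theorem \ref{t:main}(ii) is realized by domains with Ahlfors regular boundary for which
\[ |\log h(Q)-\log h(Q')|\leq C\mu(|Q-Q'|)\quad\text{whenever }0<|Q-Q'|\leq1. \]
\item If $\log h\in C(\partial\Omega)$ and $\int_0^1\osc_{\partial\Omega\cap B(Q,r)}h\,\frac{dr}{r}<\infty$, then the blow-up at $Q$ is unique.
\end{enumerate}
\end{theorem}

For instance, $\mu(r)$ may equal $1/(\log\frac1r\,\log\log\frac1r)$ near zero. Our examples have poles at infinity. Moving the poles multiplies $h$ by a positive, locally H\"older continuous function, so Theorem \ref{t:main} holds for finite poles as well.

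\begin{theorem}\label{t:uniform}
If $n\leq3$ or $d\leq2$, every compact subset of $\mathscr H_{n,d}\cap\cS_d$ is uniformly NTA. If $n\geq4$ and $d\geq3$, some compact connected subset is not.
\end{theorem}

Thus Question 4.2 of \cite{BET3} has a positive answer. Question 4.3, posed for $n\geq3$ and $d\geq2$, has a positive answer if $n=3$ or $d=2$, and a negative answer in all other cases.

\begin{remark}
The quadrics $p_t=x_1^2+x_2^2-x_3^2-x_4^2+t(x_5^2-x_1^2)$, $0\leq t\leq1/2$, belong to $\mathscr H_{5,2}$ (see \S\ref{s:uniform}). Hence their zero sets form the family of blow-ups at a single point. The set $\Sigma_{p_0}$ is the product of a line and the cone over a torus, so it fails to be a topological manifold along a line. For $t>0$, $\Sigma_{p_t}$ is smooth off the origin. So two blow-ups at one point need not be homeomorphic. The same path answers \cite[Question 4.4]{BET3} in the negative.
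\end{remark}

As in \cite{BET3}, we let the cone change very slowly with the scale. The natural candidate is the zero set of $P(x,s(x))$, where $s\mapsto P(\cdot,s)$ is a path of polynomials and $s(x)$ depends on $|x|$. There are two obstacles. First, the cones may be singular away from the origin. Moving a singular ray shears the transverse cone, which then need not be the zero set of a harmonic polynomial, and this destroys continuity of $\log h$ along the ray. We cancel the shear by letting $s(x)$ depend on $x/|x|$, with a correction built one stratum at a time. Second, the examples in \cite{BET3} use a symmetry that exchanges $\Omega^+$ and $\Omega^-$. Without it, $h$ drifts as we approach the origin. We remove the drift, up to a summable error, by adding one small bump at each scale.

Slow motion through a family of cones was used by Colding and Naber \cite{CN} to prescribe tangent cones of Ricci limit spaces. A spiraling interface for the Alt--Caffarelli--Friedman functional was found by Allen and Kriventsov \cite{AK}. Part (b) of Theorem \ref{t:dini} applies a classical argument to the jump function of \cite{BET2}; compare the expansions in \cite{KZ}.

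We prove the necessary conditions and Theorem \ref{t:uniform} in \S\ref{s:nec}. In \S\ref{s:arc} we learn to move along one arc of cones. The domains are built in \S\ref{s:domains}.

\section{The Necessary Conditions: Which Cones Can Appear}\label{s:nec}

\subsection{Conventions and Known Results}

An unbounded domain $\Omega$ is \emph{NTA with constant $M$} if the following two conditions hold, where $\delta=\dist(\cdot,\partial\Omega)$. Every ball $B(Q,\rho)$ centered on $\partial\Omega$ contains a \emph{corkscrew ball} of radius $\rho/M$ in $\Omega$ and another in its complement. Any $x,y\in\Omega$ with $|x-y|\leq2^k\min(\delta(x),\delta(y))$, $k\geq1$, are joined by a chain of at most $Mk$ overlapping balls in $\Omega$ whose radii are within a factor $M$ of their distances to $\partial\Omega$.

The Green function with pole at infinity is the positive harmonic function $u$ that vanishes on $\partial\Omega$, unique up to a constant, and the harmonic measure is $\omega=\Delta u$ \cite{KT1}. We use the boundary Harnack inequality \cite{JK} in the following form. There are $L\geq2$, $\beta\in(0,1)$, and $C$, depending on $n$ and $M$, with this property. Let $g$ and $H\geq0$ be harmonic in $\Omega\cap B(Q,\rho)$ and vanish continuously on $\partial\Omega\cap B(Q,\rho)$. Suppose $H(A)>0$ at the center $A$ of a corkscrew ball for $B(Q,\rho/L)$. Then
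\begin{equation}\label{e:BH}
\sup|g/H|+\rho^\beta[g/H]_{C^{0,\beta}}\leq C\sup_{\Omega\cap B(Q,\rho)}|g|\big/H(A)\quad\text{on }\Omega\cap B(Q,\rho/L).
\end{equation}
If $g$ and $H$ are both positive, then also $\rho^\beta[\log(g/H)]_{C^{0,\beta}}\leq C$ there.

\begin{theorem}[{\cite[Theorems 4.2 and 4.4]{KT2}, \cite{B}; see also \cite{BET1}}]\label{t:KT}
Suppose that $\log h\in C(\partial\Omega)$ and $Q\in\partial\Omega$. Put $u=h(Q)u^+-u^-$ and $u_r=u(Q+r\,\cdot)/\|u(Q+r\,\cdot)\|_{L^2(\Sph^{n-1})}$. There is $d\geq1$ such that every sequence $r_i\downarrow0$ has a subsequence along which $u_{r_i}\to p\in\cS_d$ locally uniformly and $(\partial\Omega-Q)/r_i\to\Sigma_p$. The sets $\{\pm p>0\}$ are NTA domains whose constant depends only on those of $\Omega^\pm$.
\end{theorem}

\begin{proof}[Proof that (i) implies (ii) in Theorem \ref{t:main}]
The curve $r\mapsto u_r$ is continuous and precompact as $r\downarrow0$. Its cluster set $\cC$ is therefore compact and connected. Theorem \ref{t:KT} gives the rest.
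\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dini}(b)]
Take $Q=0$, so that $\Delta u=(h(0)-h)\omega^+$ near $0$. Let $a(r)$ be the projection of $r^{-d}u(r\,\cdot)$ onto the spherical harmonics of degree $d$. By Green's formula, $a$ is locally Lipschitz and
\[ r^{n+2d-1}\langle a'(r),q\rangle=\int_{B_r}q\,(h(0)-h)\,d\omega^+\quad\text{for }q\in\cS_d\text{ and a.e. small }r. \]
By Theorem \ref{t:KT}, $\omega^+(B_r)\leq Cr^{n-2}\sup_{B_{2r}}|u|\leq Cr^{n-2+d}|a(r)|$ for small $r$. Hence $|a'(r)|\leq C|a(r)|\,r^{-1}\osc_{\partial\Omega\cap B_r}h$. It follows that $a(r)$ has a nonzero limit, and every cluster point of $u_r$ equals $\lim a(r)/|a(r)|$.
\end{proof}

\subsection{Uniformly NTA Families}\label{s:uniform}

Let $B'\subset B$ be balls whose radii have ratio at least $1/\Lambda$. Let $f$ be a harmonic polynomial of degree at most $d$ with $\sup_B|f|=1$. Equivalence of norms, and Harnack's inequality for $f+c$, give $c=c(n,d,\Lambda)>0$ such that
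\begin{equation}\label{e:basic}
\sup_{B'}|f|\geq2c,\qquad\text{and}\qquad f\geq-c\text{ on }B'\ \Longrightarrow\ f\geq2c\text{ on }\tfrac12B'.
\end{equation}

Say that a continuous function $v$ with $v(0)=0$ is \emph{$\varepsilon$-close to $K\subset\cS_d$} if for every ball $B$ there is a translate $f$ of a member of $K$ with $\sup_B|v-f|\leq\varepsilon\sup_B|f|$. Write $\delta=\dist(\cdot,\{v=0\})$. If $\varepsilon$ is small in terms of $n$ and $d$, then \eqref{e:basic} gives
\begin{equation}\label{e:doubling}
\sup_{2B}|v|\leq C\sup_B|v|\quad\text{and}\quad\sup_{B(x,\delta(x))}|v|\leq C|v(x)|\quad\text{if }v(x)\neq0.
\end{equation}
Moreover, if $v$ vanishes at the center of $B$, then \eqref{e:basic} forces $\sup_{\frac12B}(\pm f)\geq c\sup_B|f|$. By the gradient bound for $f$, both sets $\{\pm v>0\}$ have corkscrew balls, with a constant $M_0=M_0(n,d)$.

Call such a $v$ \emph{$N$-linked} if the following holds whenever $|x-y|\leq7M_0\rho$ and $v$ has one strict sign on $B(x,\rho)\cup B(y,\rho)$: the points $x,y$ are joined in $B(x,N\rho)$ by a polygon with at most $N$ edges, on whose $\rho/N$-neighborhood $v\neq0$. In that case $\{\pm v>0\}$ are complementary NTA domains, with a constant depending on $n,d,N$. Indeed, given two points of the same sign, link each of them to corkscrew balls at successive dyadic scales about its nearest zero. Stop when the scale exceeds their mutual distance and both distances to $\{v=0\}$, and link the last two balls. Conversely, if $\{\pm v>0\}$ are NTA, Harnack chains show that $v$ is $N$-linked with $N$ depending on the NTA constant.

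\begin{lemma}\label{l:perturb}
If $K\subset\cS_d$ is uniformly NTA, there are $\varepsilon_1>0$ and $M$ such that whenever $v$ is $\varepsilon_1$-close to $K$, the sets $\{\pm v>0\}$ are complementary NTA domains with constant $M$ and boundary $\{v=0\}$.
\end{lemma}

\begin{proof}
Suppose $v>0$ on $B(x,\rho)\cup B(y,\rho)$, with $|x-y|\leq7M_0\rho$. Take the approximation $f$ on $B=B(x,\Lambda\rho)$, where $\Lambda$ is large in terms of the NTA constant of $K$. By \eqref{e:basic}, $f>0$ on $B(x,\rho/2)\cup B(y,\rho/2)$. So $x$ and $y$ are joined in $\frac12B$ by a polygon with boundedly many edges, on whose $\rho/\Lambda$-neighborhood $f>0$. By \eqref{e:basic} again, $f\geq c\sup_B|f|$ on the $\rho/2\Lambda$-neighborhood, so $v>0$ there. Negative values are treated alike. Hence $v$ is $N$-linked with $N=N(K)$.
\end{proof}

A \emph{profile} of $\cC\subset\cS_d$ is a nonzero limit of polynomials $c_kp_k(x_k+\rho_k\,\cdot)$, with $p_k\in\cC$, $x_k\in\RR^n$, and $c_k,\rho_k>0$.

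\begin{lemma}\label{l:criterion}
A set $\cC\subset\cS_d$ is uniformly NTA if and only if $\{f>0\}$ and $\{f<0\}$ are connected (or empty) for each profile $f$. In that case, $\cC$ lies in a semialgebraic uniformly NTA set $K\subset\cS_d$.
\end{lemma}

\begin{proof}
Suppose that $\cC$ is uniformly NTA, $f_k\to f$ is as above, and $f(x),f(y)>0$. Harnack chains give uniformly bounded continua from $x$ to $y$ on which $f_k\geq c>0$. A Hausdorff limit joins $x$ to $y$ in $\{f>0\}$.

Conversely, suppose that $p_k\in\cC$ is not $k$-linked. Rescale the offending configuration so that $x=0$ and $\rho=1$, and pass to a profile $f$. Say $f\geq0$ on $B(0,1)\cup B(y,1)$. Then $f(0),f(y)>0$, and a polygon joining $0$ to $y$ in $\{f>0\}$ gives a contradiction for large $k$.

Finally, let $K$ be the set of $N$-linked members of $\cS_d$, with $N$ large. It is semialgebraic by the Tarski--Seidenberg theorem.
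\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
Call $p$ \emph{nonsingular} if $\nabla p\neq0$ off the origin. The profiles of a compact set of nonsingular polynomials are affine functions and multiples of translates of its members. Such a set is thus uniformly NTA if each member has two nodal domains. This settles $d=1$. It also settles $n\leq3$. Indeed, at a singular point $\theta\neq0$, the lowest order term of $p$ would be a profile and an hhp of degree at least two in at most two variables. That is impossible for $p\in\mathscr H_{n,d}$.

Let $d=2$. Members of $\mathscr H_{n,2}$ must have at least two positive and two negative eigenvalues. Let $\cC$ be any compact set of harmonic quadrics with this property. A profile $f$ that is not affine has the form $y_1^2+y_2^2+g(y_3,\dots,y_n)$ in suitable affine coordinates, and so does $-f$. Two points of $\{f>0\}$ can be pushed outward in $(y_1,y_2)$ to a common large circle and then joined. So $\cC$ is uniformly NTA.

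Now let $d\geq3$ and $n=4$; for larger $n$, add dummy variables. Write $x=(x',x_4)$ and $e=(0,0,0,1)$. Each hhp $g$ of degree $k\leq d$ on $\RR^3$ has an extension to an hhp of degree $d$ on $\RR^4$ of the form
\[ \tilde g=g(x')\big(x_4^{d-k}+c_1x_4^{d-k-2}|x'|^2+\cdots\big). \]
Let $\mathcal L$ be the span of these extensions for $3\leq k\leq d$. Szulkin's cubic $g_0=x_1^3-3x_1x_2^2+x_3^3-\frac32(x_1^2+x_2^2)x_3$ is nonsingular on $\RR^3$ and has two nodal domains \cite{Sz}.

By the Faber--Krahn inequality, every nodal domain of a spherical harmonic of degree $d$ has measure at least $c>0$. So $p$ has two nodal domains as soon as $\pm p>0$ on compact connected subsets $E^\pm$ of the sphere whose union omits less than measure $c$. In particular, having two nodal domains is an open condition.

For $d=3$, take $p=\tilde g_0$. For $d\geq4$, follow the idea of \cite{Le} and take $p=q+\varepsilon\tilde g_0$, where $q=\operatorname{Re}(x_1+ix_2)^d$. The function $\tilde g_0$ takes both signs on the circle $\{x_1=x_2=0\}\cap\Sph^3$. Form $E^\pm$ by joining large compact connected pieces of the sectors $\{\pm q>0\}$, through those sectors, to a point of the circle where $\pm\tilde g_0>0$. This shows that $p$ has two nodal domains for small $\varepsilon>0$.

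The members of $\mathcal L$ have no common zero on $\Sph^3\setminus\{\pm e\}$. By Sard's theorem, we may perturb $p$ in $\mathcal L$ so that $\nabla p\neq0$ there. Near $e$ we have $p=x_4^{d-3}g(x')+O(|x'|^4)$, where the cubic $g$ is still nonsingular with two nodal domains. In particular, $|\nabla p|\geq c|x'|^2$ and $|\nabla^2p|\leq C|x'|$ near $\pm e$. So the profiles of $p$ are affine functions and multiples of translates of $p$ or $g$. Therefore $p\in\mathscr H_{4,d}$.

For small $(a,b)$, the polynomial $p+a\,\widetilde{x_1x_2}+b\,\tilde1$ has two nodal domains. Its singular points on $\Sph^3$ lie near $\pm e$, where $\tilde1\neq0$. By the semialgebraic Sard theorem, for each $a$ it is singular for only finitely many $b$. So the singular parameters lie on an algebraic curve. Choose $m\geq5$ so that $b=a^m$ is not contained in that curve. Then $p_a=p+a\,\widetilde{x_1x_2}+a^m\tilde1$ is nonsingular for $0<a\leq a_0$, and $p_a\in\mathscr H_{4,d}$ for $0\leq a\leq a_0$. However, $a^{-4}p_a(e+a^{3/2}y)\to y_1y_2$ as $a\downarrow0$. By Lemma \ref{l:criterion}, the normalized path is not uniformly NTA.
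\end{proof}

\section{The Building Block: Moving Along One Arc}\label{s:arc}

Fix a semialgebraic set $K\subset\cS_d$. For a polynomial $f$, let $\|f\|_{x,\rho}$ be the root mean square of $f$ on $B(x,\rho)$. In degree at most $d$, this is comparable to $\sup_{B(x,\rho)}|f|$. In this section, $c$ and $C$ may depend on the path under consideration.

\subsection{Semialgebraic Arcs}

We use the following facts from \cite{BCR}.
\begin{itemize}
\item Suprema of semialgebraic families are semialgebraic, and semialgebraic families of nonempty sets have semialgebraic selections.
\item A semialgebraic function of one variable is piecewise analytic, with convergent Puiseux expansions. In a semialgebraic family of such functions, the number of intervals of monotonicity is bounded. Hence the curves in a bounded semialgebraic family have uniformly bounded length.
\item A smooth semialgebraic function has finitely many critical values, and semialgebraic sets can be triangulated.
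\item A semialgebraic set has a finite Whitney stratification into analytic semialgebraic manifolds, compatible with a given semialgebraic subset. For disjoint such manifolds $S$ and $E$, the points of $E$ where condition (a) fails form a semialgebraic set of dimension less than $\dim E$ \cite[\S9.7]{BCR}.
\end{itemize}
Here condition (a) at $z\in E$ says that $\dist(\xi,T_{z_k}S)\to0$ whenever $\xi\in T_zE$ and $S\ni z_k\to z$.

Let $P(x,s)$ be a semialgebraic $C^2$ function on $\RR^n\times\RR$ with $P(\cdot,s)\in K$. Assume that $P$ is analytic for $s$ in the closed interval $[0,1]$, and independent of $s$ for $s\leq0$ and for $s\geq1$. Write $P_s=\partial_sP$ and $z=(\theta,s)$, and put
\[ X=\Sph^{n-1}\times[0,1],\qquad Z=X\cap\{P=0\},\qquad Z'=X\cap\{\nabla_xP=0\}\subset Z. \]
We call $P$ an \emph{arc} if the following hold.
\begin{enumerate}[({A}1)]
\item $\|P_s(\cdot,s)\|_{\theta,\rho}\leq C\rho^{-1}\|P(\cdot,s)\|_{\theta,\rho}$ for all $(\theta,s)\in X$ and $0<\rho\leq1$.
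\item There is a semialgebraic field of subspaces $T(z)\subset T_\theta\Sph^{n-1}\times\RR$, $z\in Z$, such that $\partial_\xi P(z)=0$ for $\xi\in T(z)$. Each $T(z)$ contains a vector $(V,1)$ with $|V|\leq C$. If $\xi\in T(z)$ and $Z\ni z_k\to z$, then $\dist(\xi,T(z_k))\to0$.
\item There are compact semialgebraic sets $\emptyset=F_0\subset\dots\subset F_l=Z'$ such that each $S_i=F_i\setminus F_{i-1}$ is an analytic submanifold, $T$ is $C^1$ along $S_i$, and $T_zS_i\subset T(z)$.
\end{enumerate}
By Gronwall's inequality, (A1) implies
\begin{equation}\label{e:gronwall}
\|P(\cdot,s')-P(\cdot,s)\|_{\theta,\rho}\leq C\frac{|s'-s|}{\rho}\|P(\cdot,s)\|_{\theta,\rho}\quad\text{if }|s'-s|\leq\rho\leq1.
\end{equation}

The selection argument in the next proof is borrowed from proofs of the Yomdin--Gromov lemma; see \cite{BN}.

\begin{lemma}\label{l:arcs}
Every continuous semialgebraic path $t\mapsto p_t\in K$, $0\leq t\leq1$, is a concatenation of finitely many arcs, after a change of parameter.
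\end{lemma}

\begin{proof}
Take a Whitney stratification of $\{(\theta,t):|\theta|=1,\ p_t(\theta)=0\}$ compatible with $\{\nabla p_t(\theta)=0\}$. Discard the finitely many $t$ at which the path is not analytic, or which are critical values of $t$ on a stratum. For the remaining $t$, let $V(\theta,t)$ be the shortest vector for which $(V,1)$ is tangent to the stratum through $(\theta,t)$. Define
\[ m_1(t)=\sup_\theta|V(\theta,t)|,\qquad m_2(t)=\sup_{|\theta|=1,\ 0<\rho\leq1}\frac{\rho\|\dot p_t\|_{\theta,\rho}}{\|p_t\|_{\theta,\rho}}. \]
We claim that these semialgebraic functions, which could a priori be infinite, are integrable.

Given $\Lambda>0$, select a zero $\theta(t)$ of $p_t$ at which $|V|\geq\frac12\min(m_1(t),\Lambda)$, semialgebraically in $(t,\Lambda)$. The curve $(\theta(t),t)$ lies piecewise in a stratum, so $|\dot\theta|\geq|V|$ almost everywhere. Its length is bounded independently of $\Lambda$. Letting $\Lambda\to\infty$ shows that $\int m_1<\infty$.

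For $m_2$, select $\theta(t)$ and $\rho(t)$ in the same way. Let $f(t)=p_t(\theta(t)+\rho(t)\,\cdot)$, and write $f=R\hat f$ with $R=\|f\|_{0,1}$. Then $c\rho^d\leq R\leq C$. By the chain rule,
\[ \frac{\rho\|\dot p_t\|_{\theta,\rho}}{\|p_t\|_{\theta,\rho}}\leq\frac{\rho\|\dot f\|_{0,1}}{R}+C(|\dot\theta|+|\dot\rho|)\leq\Big\|\frac{d\hat f}{dt}\Big\|_{0,1}+C\Big|\frac{d}{dt}R^{1/d}\Big|+C(|\dot\theta|+|\dot\rho|). \]
The curves $\hat f$, $R^{1/d}$, $\theta$, $\rho$ have lengths bounded independently of $\Lambda$. This proves the claim.

Cut $[0,1]$ at the discarded values and at finitely many others, so that $m=m_1+m_2$ is finite and continuous inside each piece. At an endpoint $t_0$, integrability gives $m(t)\leq C|t-t_0|^{b-1}$ with $b>0$. Parametrize the piece by $s\in[0,1]$ with $t'(s)=cs^{N-1}(1-s)^{N-1}$, where $N$ is a large multiple of the Puiseux denominators of the path. Then $P(\cdot,s)=p_{t(s)}$ is analytic on $[0,1]$, and its first two derivatives vanish at the endpoints. In the new parameter, $m$ becomes $m(t(s))t'(s)$, which is bounded and tends to zero at the endpoints. This gives (A1).

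Over $0<s<1$, keep the strata that we have, and let $T(z)$ be their tangent spaces. Stratify $Z\cap\{s\in\{0,1\}\}$ anew, compatibly with $Z'$, by downward induction on dimension. At each step, move to lower strata the closure of the set where condition (a) fails with respect to a stratum already built, including those over $0<s<1$. On an end stratum $E$, put $T(z)=T_zE\oplus\RR(0,1)$. Condition (a), together with $V\to0$ at the ends, gives (A2). For (A3), list the strata in $Z'$: first the end strata and then the others, each group in order of increasing dimension.
\end{proof}

\subsection{Cancelling the Shear}

Fix an arc $P$. For a compact semialgebraic set $F\subset Z$, put $\delta_F=\min(1,\dist(\cdot,F))$, with $\delta_\emptyset=1$. For rational $\alpha\in(0,1)$, consider the semialgebraic set
\[ \cG(F,\alpha)=\{(z,\xi)\in X\times\RR^{n+1}:|\xi|\leq1,\ \dist(\xi,T(z'))\leq|z-z'|^\alpha\text{ for all }z'\in F\}. \]
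If $(z_k,\xi_k)\in\cG(F,\alpha)$ converges to $(z_0,\xi_0)$ with $z_0\in F$, then $\xi_0\in T(z_0)$.

\begin{lemma}\label{l:loj}
There are $\alpha'>0$ and $C$ such that
\begin{enumerate}[(a)]
\item $\dist(\xi,T(z))\leq C\delta_F(z)^{\alpha'}$ if $(z,\xi)\in\cG(F,\alpha)$ and $z\in Z$;
\item $|\partial_\xi P_s(z)|\leq C\rho^{\alpha'-2}\|P(\cdot,s)\|_{\theta,\rho}$ if $(z,\xi)\in\cG(Z',\alpha)$ and $0<\rho\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bounded semialgebraic function of $t\in(0,1]$ that tends to zero as $t\downarrow0$ is $O(t^{\alpha'})$. For (a), it thus suffices to show that $\dist(\xi,T(z))\to0$ uniformly as $\delta_F(z)\to0$. This follows from compactness and (A2). For (b), it suffices to show that
\begin{equation}\label{e:goal}
\rho_k^2|\partial_{\xi_k}P_s(z_k)|=o(N_k),\quad\text{where }N_k=\|P(\cdot,s_k)\|_{\theta_k,\rho_k},
\end{equation}
whenever $\rho_k\to0$ and $\cG(Z',\alpha)\ni(z_k,\xi_k)\to(z_0,\xi_0)$. If $z_0\notin Z'$, then $N_k\geq c\rho_k$ and we are done. So assume that $z_0\in Z'$, and hence $\xi_0\in T(z_0)$.

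We first show that
\begin{equation}\label{e:first}
\rho_k|\partial_{\xi_k}P(z_k)|=o(N_k),
\end{equation}
using only that $z_k\to z_0$ and $\xi_k\to\xi_0\in T(z_0)$. Define harmonic polynomials
\[ f_k(y)=N_k^{-1}P(\theta_k+\rho_ky,s_k),\qquad g_k(y)=N_k^{-1}\rho_k(\partial_{\xi_k}P)(\theta_k+\rho_ky,s_k). \]
By (A1), $\|g_k\|_{0,R}\leq C|\xi_k|R^{-1}\|f_k\|_{0,R}$ for $R\leq1/\rho_k$. Pass to limits $f\neq0$ and $g$, and suppose that $g\neq0$. Letting $R\to\infty$ gives $\deg g<\deg f$.

Let $f(y)=0$. As $f$ changes sign near $y$, there are zeros $y_k\to y$ of $f_k$. Put $x_k=\theta_k+\rho_ky_k$. By (A2), there are vectors $(a_k,b_k)\in T(x_k/|x_k|,s_k)$ converging to $\xi_0$. By homogeneity, the derivative of $P$ at $(x_k,s_k)$ in the direction $\xi_k'=(|x_k|a_k,b_k)$ vanishes. Hence $|g_k(y_k)|\leq C|\xi_k-\xi_k'|\to0$. So $g$ vanishes on $\{f=0\}$. Blowing down, the top degree part of $g$ vanishes on the zero set of the top degree part of $f$. This is impossible. A spherical harmonic is a first Dirichlet eigenfunction of each of its nodal domains, so no nonzero spherical harmonic of lower degree vanishes on the boundary of one. This proves \eqref{e:first}.

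The functions $\phi(s)=\partial_\xi P(\theta,s)$ lie in a finite-dimensional space of analytic functions on $[0,1]$. Such a space satisfies a Bernstein inequality $\sup_I|\phi'|\leq C|I|^{-1}\sup_I|\phi|$ on intervals $I\subset[0,1]$. Indeed, by compactness there is $N$ with $\|\phi\|_{C^{N+1}}\leq C\sum_{i\leq N}|\phi^{(i)}(s)|$ for all $s$ and $\phi$. So on a short interval, rescaled to unit length, $\phi$ is a relatively small $C^1$ perturbation of its Taylor polynomial of degree $N$. Consequently,
\[ \rho_k|\partial_{\xi_k}P_s(z_k)|\leq C|\partial_{\xi_k}P(\theta_k,s_k')|\quad\text{for some }s_k'\in[0,1]\text{ with }|s_k'-s_k|\leq\rho_k. \]
Now \eqref{e:goal} follows from \eqref{e:first} at $(\theta_k,s_k')$ and \eqref{e:gronwall}.
\end{proof}

For a function $\psi$ on $\RR^{n+1}$, let $D\psi=(\psi_\theta,\psi_s)$ be its gradient along $\Sph^{n-1}\times\RR$. Given a speed $\eta(s)>0$, define
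\begin{equation}\label{e:Y}
\mathcal Y(s,a,b)=\Big(a,\,-\frac{\eta(s)(1+|a|^2)}{2(1+\eta(s)b)}\Big),\qquad Y_\psi(z)=\mathcal Y(s,D\psi(z)).
\end{equation}
We will see in \eqref{e:laplace} that $\partial_{Y_\psi}P_s$ is the term responsible for the shear.

\begin{lemma}\label{l:corrector}
There are $\eta_0,\alpha>0$ and $C$ with the following property. For every $1$-Lipschitz $\eta:[0,1]\to(0,\eta_0]$, there is $\psi\in C^1(\RR^{n+1})$, smooth off $Z'$, such that
\[ |\psi|+|\nabla\psi|\leq\tfrac12,\qquad|\nabla^2\psi|\leq C\delta_{Z'}^{\alpha-1},\qquad(z,Y_\psi(z))\in\cG(Z',\alpha)\ \text{ for all }z\in X. \]
\end{lemma}

\begin{proof}
Put $\lambda=\sqrt{\eta_0}$, so that $\|\eta\|_{C^{0,1/2}}\leq C\lambda$. No constant or exponent below depends on $\eta$ or $\lambda$, and $\lambda$ is taken small. By induction on $i$, we find a rational $\alpha\leq1/2$ and a function $\psi$, smooth off $Z'$, with
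\begin{equation}\label{e:induction}
\|\psi\|_{C^{1,\alpha}}\leq C\lambda,\qquad|\nabla^2\psi|\leq C\delta_{Z'}^{\alpha-1},\qquad Y_\psi(z)\in T(z)\ \text{ for }z\in F_i.
\end{equation}
These conditions give $\|Y_\psi\|_{C^{0,\alpha}(X)}\leq C\lambda$, and therefore $(z,Y_\psi(z)/C\lambda)\in\cG(F_i,\alpha)$. So the case $i=l$ proves the lemma. For $i=0$, take $\psi=0$.

Assume \eqref{e:induction} for $F=F_{i-1}$. For $z\in S_i$, let $\Pi_z$ be the orthogonal projection of $\RR^{n+1}$ onto the orthogonal complement of $T(z)$ in $T_\theta\Sph^{n-1}\times\RR$. By Lemma \ref{l:loj}(a), $|\Pi_zY_\psi(z)|\leq C\lambda\delta_F(z)^{\alpha'}$. For $|\nu|\leq1/2$, consider
\[ \Psi_z(\nu)=\Pi_z\mathcal Y(s,D\psi(z)+\Pi_z\nu)+(I-\Pi_z)\nu. \]
Let $J(a,b)=(a,0)$. A vector $(a,b)$ in the range of $\Pi_z$ is orthogonal to $(V,1)$, so $|b|\leq C|a|$. Hence $\Pi_zJ\Pi_z+I-\Pi_z$ is uniformly positive definite. The map $\Psi_z$ differs from this linear map by a map with Lipschitz constant $C\eta_0$. By the contraction principle, $\Psi_z$ has a unique zero $\nu(z)$. It lies in the range of $\Pi_z$ and satisfies
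\begin{equation}\label{e:nu}
|\nu(z)|\leq C\lambda\delta_F(z)^{\alpha'},\qquad|\nu(z)-\nu(z')|\leq C\lambda\big(|z-z'|^\alpha+\|\Pi_z-\Pi_{z'}\|\big).
\end{equation}
Put $\nu=0$ on $F$.

The set $S_i\cap\{\delta_F\geq t\}$ is compact, and $\Pi_z$ annihilates $T_zS_i$. So for $z,z'$ in that set,
\begin{equation}\label{e:curvature}
\|\Pi_z-\Pi_{z'}\|\leq Ct^{-N}|z-z'|,\qquad|\Pi_z(z'-z)|\leq Ct^{-N}|z-z'|^2
\end{equation}
for some $N\geq1$, since the best constants are finite semialgebraic functions of $t$.

Let $z,z'\in F_i$ with $\ell=|z-z'|\leq1$, and put $t=\ell^{1/2N}$. If $\delta_F(z)\leq2t$, then $\delta_F(z')\leq3t$, and we use the first bound in \eqref{e:nu} at both points. Otherwise \eqref{e:curvature} applies. In both cases, for some rational $\alpha''\in(0,\alpha]$,
\[ |\nu(z)-\nu(z')|\leq C\lambda\ell^{\alpha''},\qquad|\nu(z)\cdot(z'-z)|\leq C\lambda\ell^{1+\alpha''}. \]
Whitney's extension theorem \cite[Chapter VI, Theorem 4 and its proof]{St} now gives $\phi$ with $\phi=0$ and $\nabla\phi=\nu$ on $F_i$, and with $\|\phi\|_{C^{1,\alpha''}}\leq C\lambda$. It is smooth off $F_i$, where $|\nabla^2\phi|\leq C\lambda\delta_{F_i}^{\alpha''-1}$. Then $\psi+\phi$ satisfies \eqref{e:induction} on $F_i$, with exponent $\alpha''$.
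\end{proof}

\subsection{Traversing the Arc}

Let $\epsilon:(0,\infty)\to(0,1]$ be $C^1$, with $0\leq r\epsilon'(r)\leq\epsilon(r)$ and $\int_0^1\epsilon(r)\,dr/r=\infty$. Let $c_0=c_0(n,d)>0$ be given; it is specified in \S\ref{s:description}.

\begin{proposition}\label{p:arc}
Let $P$ be an arc. For every sufficiently small $\alpha>0$ and every $R>0$, there are $R'\in(0,R)$, a function $v\in C^1(\RR^n)$, and a $C^1$ map $r\mapsto\pi_r\in K$ that runs through the arc, with the following properties. For $r=|x|\geq R$ we have $v=\pi_r=P(\cdot,0)$, and for $r=|x|\leq R'$ we have $v=\pi_r=P(\cdot,1)$. Moreover, for $r=|x|>0$ and $\delta=\dist(x,\{v=0\})$:
\begin{enumerate}[(i)]
\item $r\|\partial_r\pi_r\|_{L^2(\Sph^{n-1})}\leq\epsilon(r)$ and $|v(x)-\pi_r(x)|+r|\nabla v(x)-\nabla\pi_r(x)|\leq\epsilon(r)r^d$.
\item For $B=B(x,\rho)$ with $\rho\leq r/2$, there is $p\in K$ such that
\[ \sup_B|v-p|\leq\epsilon(r)\sup_B|p|,\qquad\rho\sup_B|\nabla v|\leq C_0\sup_B|p|. \]
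Also $\Haus^{n-1}(B\cap\{v=0\})\leq C_0\rho^{n-1}$. Here $C_0$ depends only on $n$ and $d$.
\item If $v(x)\neq0$, then $v$ is $C^2$ near $x$ and $|\Delta v(x)|\leq\epsilon(r)\,\alpha(\delta/r)^\alpha\,\delta^{-2}|v(x)|$.
\item If $|\nabla\pi_r(x)|\geq c_0r^{d-1}$, then $v$ is $C^2$ near $x$ and $|\Delta v(x)|\leq\epsilon(r)r^{d-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $x=r\theta$ and $\tau=\log(1/r)$. Let $A$ be large; the constants $c,C$ will not depend on it. Define
\[ s_0(\tau)=A^{-1}\int_{1+\log(1/R)}^\tau\epsilon(e^{-t})\,dt,\qquad\sigma_0=s_0^{-1},\qquad\eta=1/\sigma_0'. \]
Then $\sigma_0$ is a $C^2$ diffeomorphism of $\RR$, $\eta\leq1/A$, and $|\eta'|\leq1$. Take $\psi$ from Lemma \ref{l:corrector} and put $\sigma(\theta,s)=\sigma_0(s)+\psi(\theta,s)$. Since $\sigma_s\geq1/2\eta$, the equation $\sigma(\theta,s)=\tau$ defines a $C^1$ function $s(x)$. Set
\[ v(x)=P(x,s(x)),\qquad\pi_r=P(\cdot,s_0(\tau)),\qquad R'=e^{-\sigma_0(1)-1}. \]
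As $|\psi|\leq1/2$, the values for $r\geq R$ and $r\leq R'$ are correct. Also, $\eta=\eta(s(x))$ is comparable to $\epsilon(r)/A$. So each factor $C\eta$ below can be made smaller than $\alpha\epsilon(r)$ by taking $A$ large.

Let $z=(\theta,s(x))$. Implicit differentiation, together with $|\sigma_0''|\leq\eta^{-2}$, gives
\begin{equation}\label{e:s}
\nabla s=-\frac{\theta+\psi_\theta}{r\sigma_s},\qquad|s(x)-s_0(\tau)|+r|\nabla s|\leq C\eta,\qquad r^2|\nabla^2s|\leq C\eta\,\delta_{Z'}(z)^{\alpha_1-1},
\end{equation}
where $\alpha_1$ is the exponent from Lemma \ref{l:corrector}. This proves (i).

For (ii), take $p=P(\cdot,s(x))$ and scale so that $r=1$. On $B$, the function $s$ varies by at most $C\eta\rho$. So \eqref{e:gronwall} and (A1) give $\sup_B|v-p|\leq C\eta\sup_B|p|$, as well as the gradient bound.

For the area bound, use coordinates $(\theta,\tau)$. The set $\{v=0\}$ is the image of $\tilde Z=\{P(\theta,s_0(\tau))=0\}$ under the map $(\theta,\tau)\mapsto(\theta,\tau+\psi(\theta,s_0(\tau)))$, which is bi-Lipschitz with an absolute constant. The singular points of the slices of $\tilde Z$ form a set of dimension at most $n-2$. At the other points of $\tilde Z$, the tangential gradient of $\tau$ has length at least $1/2$, by (A2). Each slice is an algebraic hypersurface of degree $d$ in the sphere. The coarea formula now gives the bound.

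If $s(x)\notin[0,1]$, then $v$ is harmonic near $x$. Suppose that $z\in X\setminus Z'$. Then $v$ is $C^2$ near $x$, and $\Delta v=2\nabla s\cdot\nabla_xP_s+|\nabla s|^2P_{ss}+P_s\Delta s$. By homogeneity, \eqref{e:s}, and \eqref{e:Y},
\begin{equation}\label{e:laplace}
\Delta v(x)=-\frac{2r^{d-2}}{\sigma_s}\big(d\cdot P_s(z)+\partial_{Y_\psi(z)}P_s(z)\big)+r^dP_s(z)\Delta s(x).
\end{equation}
In case (iv), we have $|\nabla_xP(z)|\geq c_0/2$, so $\delta_{Z'}(z)\geq c$ and $|\Delta v|\leq C\eta r^{d-2}$.

In case (iii), let $\rho=\dist(\theta,\Sigma_p)\in(0,1]$, with $p=P(\cdot,s(x))$. By \eqref{e:basic}, $\|p\|_{\theta,\rho}\leq C|P(z)|$. By \eqref{e:basic} and \eqref{e:gronwall}, $\delta_{Z'}(z)\geq c\rho$. Insert (A1), Lemma \ref{l:loj}(b), and \eqref{e:s} into \eqref{e:laplace}. For every sufficiently small $\alpha$, we obtain
\[ |\Delta v(x)|\leq C\eta\,r^{-2}\rho^{\alpha-2}|v(x)|. \]
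It remains to see that $\delta\leq4\rho r$. If $\rho\geq1/4$, this holds because $v(0)=0$. Otherwise, by \eqref{e:basic}, $p$ takes values of both signs comparable to its supremum on $B(x,2\rho r)$. By the proof of (ii), $v$ changes sign there.
\end{proof}

\section{The Examples: Prescribed Tangents}\label{s:domains}

We now prove Theorem \ref{t:dini}(a). With $\mu(r)=1/\log(e/r)$, it also shows that (ii) implies (i) in Theorem \ref{t:main}.

\subsection{Description and Geometric Properties}\label{s:description}

Let $\cC$ be as in Theorem \ref{t:main}(ii). Take $K\supset\cC$ from Lemma \ref{l:criterion}, $\varepsilon_1$ and $M$ from Lemma \ref{l:perturb}, and the corresponding $L$ and $\beta$ from \eqref{e:BH}. From now on, $c$ and $C$ depend only on $n,d,K$, and $C_\mu$ may depend on everything. A small number $\epsilon_0>0$ is chosen in terms of $n,d,K$.

\subsubsection*{The speed}
Let $G(\tau)=\max\{1/\epsilon_0,\ \tau,\ 1/\mu(e^{-2\max(\tau,0)})\}$. By \eqref{e:mu}, this nondecreasing function grows subexponentially. Cauchy's condensation test shows that $\int^\infty d\tau/G=\infty$. Define $\epsilon$ by
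\[ \frac1{\epsilon(e^{-\tau})}=\frac\beta2\int_0^\infty e^{-\beta t/2}G(\tau+t)\,dt. \]
The right side is at least $G(\tau)$. For $\tau\geq0$ it is at most $G(2\tau)+C_\mu$. Writing $r_j=e^{-j}$ and $\epsilon_j=\epsilon(r_j)$ for $j\geq0$, we obtain
\begin{equation}\label{e:eps}
\begin{gathered}
0\leq r\epsilon'(r)\leq\tfrac\beta2\epsilon(r),\qquad\epsilon\leq\epsilon_0,\qquad\epsilon(r)\leq\mu(r^2)\ \ (r\leq1),\\
\int_0^1\epsilon(r)\frac{dr}r=\infty,\qquad\sum_{i\geq j}\epsilon_i^2\leq\sum_{i\geq0}\min(\epsilon_j,1/i)^2\leq C\epsilon_j.
\end{gathered}
\end{equation}
(For $j=0$, the symbol $\epsilon_j$ means $\epsilon(1)$.)

\subsubsection*{The path}
By triangulation, $K$ is locally connected by semialgebraic paths. Since $\cC$ is connected, any two of its points are joined by a semialgebraic path in $K$ that stays within any given distance of $\cC$. For each $m$, take a loop of this kind, based at a fixed point of $\cC$, that stays within $1/m$ of $\cC$ and visits a $1/m$-net of $\cC$. Lemma \ref{l:arcs} turns these loops into consecutive arcs $P_1,P_2,\dots$, whose cluster set is $\cC$.

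Apply Proposition \ref{p:arc} to $P_k$ with exponents $\beta/2\geq\alpha_1\geq\alpha_2\geq\cdots$ and radii $R_k$. Here $R_1=1$, and $R_{k+1}\leq R_k'/100$ is so small that $t^{\alpha_{k+1}/2}\leq\mu(t)$ for $t\leq100R_{k+1}$. The resulting functions fit together into a function $v_0$, with $v_0(0)=0$, and a curve $\pi_r$, whose cluster set as $r\downarrow0$ is $\cC$. Put $\alpha(r)=\alpha_k$ for $10R_{k+1}<r\leq10R_k$, and $\alpha(r)=\alpha_1$ for $r>10$. Then
\begin{equation}\label{e:alpha}
t^{\alpha(r)/2}\leq C_\mu\,\mu(t)\quad\text{for }t\leq\min(1,10r).
\end{equation}

\subsubsection*{The bumps}
Every $p\in\cS_d$ has a zero at which $\nabla p\neq0$. By compactness, there are $c_0>0$ and $\varrho\in(0,1/100)$, depending on $n$ and $d$, such that $p$ has a zero $y$ with $|y|=2/3$, $|\nabla p(y)|\geq4c_0$, and $|\nabla p-\nabla p(y)|\leq c_0$ on $B(y,3\varrho)$. Let $y_j$ be such a zero of $q_j=\pi_{r_j}$, and put $B_j=B(r_jy_j,\varrho r_j)$. Fix a nonnegative $b\in C_c^\infty(B_1)$ with $b=1$ on $B_{1/2}$. Define
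\[ b_j(x)=r_j^d\,b\Big(\frac{x-r_jy_j}{\varrho r_j}\Big),\qquad v=v_0+\sum_{j\geq0}\kappa_jb_j,\qquad\Omega^\pm=\{\pm v>0\},\qquad\Sigma=\{v=0\}. \]
The coefficients $\kappa_j$ are chosen in \eqref{e:kappa}, in terms of $v_0$ alone, and satisfy $|\kappa_j|\leq C\epsilon_j$. Write $\delta=\dist(\cdot,\Sigma)$ and $\varpi_r(t)=t+\alpha(r)t^{\alpha(r)}$.

\begin{lemma}\label{l:geometry}
The sets $\Omega^\pm$ are complementary NTA domains with constant $M$. Their boundary $\Sigma$ is Ahlfors regular, and $\Tan(\Sigma,0)=\{\Sigma_p:p\in\cC\}$. The function $v$ satisfies \eqref{e:doubling}, and
\begin{gather}
\rho\sup_{B\setminus\{0\}}|\nabla v|\leq C\sup_B|v|\quad\text{for every ball $B$ of radius }\rho,\label{e:V1}\\
|v(x)-\pi_r(x)|+r|\nabla v(x)-\nabla\pi_r(x)|\leq C\epsilon(r)r^d\quad\text{if }|x|=r,\label{e:V2}\\
|\Delta v(x)|\leq C\epsilon(r)\,\varpi_r\Big(\frac{\delta(x)}r\Big)\frac{|v(x)|}{\delta(x)^2}\quad\text{if }\frac r2\leq|x|\leq2r,\ x\notin\Sigma.\label{e:V3}
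\end{gather}
The same holds for $v_0$, which is the case $\kappa_j\equiv0$.
\end{lemma}

\begin{proof}
Estimate \eqref{e:V2} follows from Proposition \ref{p:arc}(i). Together with the bound on $\partial_r\pi_r$, it shows that $r^{-d}v(r\,\cdot)-\pi_r\to0$ locally uniformly as $r\downarrow0$. A harmonic polynomial changes sign near each of its zeros, so the zero sets converge too. This identifies $\Tan(\Sigma,0)$.

We check \eqref{e:V1}, and that $v$ is $C\epsilon_0$-close to $K$, on a ball $B=B(y,\rho)$. There are three cases.
\begin{itemize}
\item If $\rho\geq c|y|$, use $f=\pi_{|y|+\rho}$, estimate \eqref{e:V2}, and $\|\pi_r-\pi_{r'}\|\leq\epsilon_0|\log(r/r')|$.
\item If $\rho\leq|y|/2$ and $B$ meets no $B_j$, use Proposition \ref{p:arc}(ii).
\item Otherwise, we may assume that $B$ meets some $B_j$ and $\rho\leq\varrho r_j$. Then $B\subset3B_j$, where $|\nabla q_j|\geq3c_0r_j^{d-1}$. Choose a translate $f$ of $q_j$, by a vector of length at most $C\epsilon_jr_j$, with $f(y)=v(y)$. Then $|\nabla(v-f)|\leq C\epsilon_jr_j^{d-1}$ on $B$, while $\sup_B|f|\geq c\rho r_j^{d-1}$.
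\end{itemize}
Lemma \ref{l:perturb} now gives the NTA property. Lower Ahlfors regularity follows from the corkscrew condition on both sides. For upper regularity, note that $\Sigma\cap3B_j$ lies in a Lipschitz graph, use Proposition \ref{p:arc}(ii) elsewhere, and sum over dyadic annuli.

If $x$ lies in no $2B_j$, then $v=v_0$ on $B(x,c|x|)$. So $\delta(x)$ is comparable to the distance that appears in Proposition \ref{p:arc}(iii), and \eqref{e:V3} follows. On $2B_j$, Proposition \ref{p:arc}(iv) gives $|\Delta v|\leq C\epsilon_jr_j^{d-2}$. Also $|v|\geq c\,\delta\,r_j^{d-1}$ there, because the derivative of $v$ in one fixed direction is at least $c_0r_j^{d-1}$ on $3B_j$. This gives \eqref{e:V3}, with the term $t$ in $\varpi_r$.
\end{proof}

\subsection{Potential Theory Away from the Origin}

Let $u^\pm$ be the Green functions of $\Omega^\pm$ with poles at infinity. Put $w^\pm=u^\pm/|v|$ on $\Omega^\pm$.

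\begin{lemma}\label{l:ratio}
For $r>0$, $Q\in\Sigma\setminus\{0\}$, and $t\leq c|Q|$,
\[ \osc_{\Omega^\pm\cap\{r/4\leq|x|\leq4r\}}\log w^\pm\leq C\epsilon(r),\qquad\osc_{\Omega^\pm\cap B(Q,t)}\log w^\pm\leq C\Big(\frac t{|Q|}\Big)^{\alpha(|Q|/2)}. \]
\end{lemma}

\begin{proof}
We treat $\Omega=\Omega^+$ and drop the superscripts. For $Q\in\Sigma$ and $\rho>0$, let $H_{Q,\rho}$ be the harmonic function in $D=\Omega\cap B(Q,\rho)$ with boundary values $v$. Let $M_{Q,\rho}=\sup_{B(Q,\rho)}|v|$. Define
\[ e(Q,\rho)=\epsilon(|Q|)\,\varpi_{|Q|}(\rho/|Q|)\ \text{ if }\rho\leq|Q|/2,\qquad e(Q,\rho)=\epsilon(\rho)\ \text{ otherwise}. \]
By \eqref{e:V1} and \eqref{e:doubling}, $v\leq CM_{Q,\rho}\,\delta/\rho$ in $D$. So \eqref{e:V3} gives $|\Delta v|\leq Ce(Q,\rho)M_{Q,\rho}/(\rho\delta)$ in $D$.

Let $g$ be the Green potential in $D$ of the indicator of $\{\delta\leq\ell\}$, extended by zero. Its maximum is attained at a point $x$ with $\delta(x)\leq\ell$. We have $\Delta g\geq-1$, and $g$ vanishes on a fixed fraction of $B(x,2\ell)$. The mean value inequality gives $g(x)\leq(1-c)g(x)+C\ell^2$, so $g\leq C\ell^2$. Summing over dyadic $\ell\leq\rho$, we see that the Green potential of $1/\delta$ is at most $C\rho$. Therefore
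\begin{equation}\label{e:replace}
|v-H_{Q,\rho}|\leq Ce(Q,\rho)M_{Q,\rho}\quad\text{in }D.
\end{equation}

Suppose that $Q'\in\Sigma$ and $B(Q',\rho/2)\subset B(Q,\rho)$. By the maximum principle, $H_{Q',\rho/2}-H_{Q,\rho}$ obeys the bound in \eqref{e:replace}. At a corkscrew point of $B(Q',\rho/2L)$, \eqref{e:doubling} and \eqref{e:replace} give $H_{Q,\rho}\geq cM_{Q,\rho}$. So by \eqref{e:BH}, the function $\phi=\log(H_{Q',\rho/2}/H_{Q,\rho})$ satisfies
\begin{equation}\label{e:step}
\sup|\phi|+\rho^\beta[\phi]_{C^{0,\beta}}\leq Ce(Q,\rho)\quad\text{on }\Omega\cap B(Q',\rho/2L).
\end{equation}

We telescope \eqref{e:step} in two directions. First, the oscillation of $\log(H_{Q,R}/u)$ on a fixed ball tends to zero as $R\to\infty$, by the boundary Harnack inequality. Hence
\begin{equation}\label{e:up}
\osc_{\Omega\cap B(Q,\rho/L)}\log\frac{H_{Q,\rho}}u\leq C\sum_{i\geq1}2^{-i\beta}e(Q,2^i\rho).
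\end{equation}
Second, let $x\in\Omega\cap B(Q,\rho/4L)$, and let $Q'\in\Sigma$ be nearest to $x$. Pass through the balls $B(Q',2^{-i}\rho)$, $i\geq1$, for as long as $\delta(x)<2^{-i}\rho/L$. In the last ball, \eqref{e:replace} and \eqref{e:doubling} compare the harmonic replacement with $v(x)$. We get
\begin{equation}\label{e:down}
\Big|\log\frac{v(x)}{H_{Q,\rho}(x)}\Big|\leq Ce(Q,\rho)+C\sum_{i\geq1,\ 2^{-i}\rho>\delta(x)}e(Q',2^{-i}\rho).
\end{equation}
Note that $\sum_{i\geq0}\varpi_r(2^{-i}t)\leq Ct^{\alpha(r)}$ for $t\leq1$, with $C$ independent of $\alpha(r)$.

For the first assertion, take $Q=0$ and $\rho=20Lr$. By \eqref{e:eps}, $\epsilon(2^i\rho)\leq2^{i\beta/2}\epsilon(\rho)$, so \eqref{e:up} is at most $C\epsilon(r)$. If $\delta(x)\geq|x|/2$, the sum in \eqref{e:down} has boundedly many terms. Otherwise $|Q'|$ is comparable to $r$. In both cases, \eqref{e:down} is at most $C\epsilon(r)$.

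For the second assertion, take $\rho=4Lt\leq|Q|/4$. For all $\rho'>0$ we have $e(Q,\rho')\leq C(\rho'/|Q|)^{\alpha(|Q|)}$. Since $\alpha\leq\beta/2$, $\alpha$ is nondecreasing, and $|Q'|\geq|Q|/2$, both \eqref{e:up} and \eqref{e:down} have the required size.
\end{proof}

In particular, $w^\pm$ extend continuously, with positive values, to $\Sigma\setminus\{0\}$.

\begin{lemma}\label{l:h}
The measures $\omega^\pm$ are mutually absolutely continuous, and $h=w^-/w^+$.
\end{lemma}

\begin{proof}
We have $\omega^\pm(B(Q,\rho))\leq C\rho^{n-2}\sup_{B(Q,2\rho)}u^\pm$. So there is no atom at $0$. At points $Q\neq0$ where $\nabla v(Q)=0$, we get $\omega^\pm(B(Q,\rho))=o(\rho^{n-1})$. Since $\Haus^{n-1}$ is locally finite on $\Sigma$, these points form a null set for $\omega^\pm$.

At every other $Q\in\Sigma\setminus\{0\}$, the functions $u^\pm(Q+\rho y)/\rho$ converge locally uniformly to $w^\pm(Q)(\nabla v(Q)\cdot y)_\pm$ as $\rho\downarrow0$. Taking Laplacians, we find that $\omega^-(B(Q,\rho))/\omega^+(B(Q,\rho))\to w^-(Q)/w^+(Q)$. The lemma follows by differentiation of measures.
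\end{proof}

\subsection{Potential Theory at the Origin}

Lemma \ref{l:ratio} allows $\log h$ to change by $C\epsilon_j$ from one annulus to the next, and $\sum\epsilon_j=\infty$. We now choose the $\kappa_j$ to remove this drift.

Put $\gamma=2d+n-2$ and $f^*=|x|^{-\gamma}f$. Then
\[ \Delta f^*=|x|^{-\gamma}\big(\Delta f-2\gamma|x|^{-2}(x\cdot\nabla f-d\cdot f)\big). \]
Let $\zeta$ be a smooth function on $\RR$, equal to $1$ on $(-\infty,0.9]$ and to $0$ on $[1.1,\infty)$. Put $\zeta_j(x)=\zeta(|x|/r_j)$ and $\chi_j=\zeta_j-\zeta_{j+1}$. Then $\chi_j=1$ on $B_j$, and its support meets no other $B_i$. For $f=v$ or $f=v_0$, we have $|\nabla f|\leq C|x|^{d-1}$. So \eqref{e:V2} and \eqref{e:V3} give $|f\Delta f^*|\leq C\epsilon_jr_j^{-n}$ on the support of $\chi_j$, off $\{f=0\}$. Define
\[ I_j^\pm(f)=\int_{\{\pm f>0\}}\chi_jf\Delta f^*,\qquad a_j^\pm=\gamma\int_{\Sph^{n-1}}(q_j)_\pm^2,\qquad\ell_j=\int_{\Sigma_{q_j}}b_j^*|\nabla q_j|\,d\Haus^{n-1}. \]
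Then $|I_j^\pm(f)|\leq C\epsilon_j$ and $|a_{j+1}^\pm-a_j^\pm|\leq C\epsilon_j$, while $a_j^\pm$ and $\ell_j$ lie in $[c,C]$. Let $\kappa_j$ be the solution of the linear equation
\begin{equation}\label{e:kappa}
\frac{I_j^+(v_0)+\kappa_j\ell_j}{a_j^+}-\frac{I_j^-(v_0)-\kappa_j\ell_j}{a_j^-}=\log\frac{a_{j+1}^+}{a_j^+}-\log\frac{a_{j+1}^-}{a_j^-}.
\end{equation}
It satisfies $|\kappa_j|\leq C\epsilon_j$, as promised.

\begin{lemma}\label{l:origin}
There is $D\in\RR$ such that $|\log h(Q)+D|\leq C\epsilon(|Q|)$ for all $Q\in\Sigma$ with $0<|Q|\leq1$.
\end{lemma}

\begin{proof}
On $B_j$, the functions $v$, $v_0$, $q_j$ differ by $O(\epsilon_jr_j^d)$. By Proposition \ref{p:arc}(iv), both $\Delta v_0^*$ and $\kappa_j\Delta b_j^*$ are $O(\epsilon_jr_j^{d-2-\gamma})$ there. Since $\int(q_j)_\pm\Delta b_j^*=\ell_j$, we obtain
\begin{equation}\label{e:I}
I_j^\pm(v)=I_j^\pm(v_0)\pm\kappa_j\ell_j+O(\epsilon_j^2).
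\end{equation}

Let $w_j^\pm$ be a value of $w^\pm$ on $\{|x|=r_j\}$. Consider the fluxes
\[ \Phi_j^\pm=\int_{\Omega^\pm}w^\pm v\,\big(2\nabla\zeta_j\cdot\nabla v^*+v^*\Delta\zeta_j\big). \]
If $v$ is replaced by $q_j$ and $w^\pm$ by $1$, polar coordinates show that this integral equals $a_j^\pm$. So \eqref{e:V2} and Lemma \ref{l:ratio} give
\begin{equation}\label{e:Phi}
\Phi_j^\pm=w_j^\pm a_j^\pm(1+O(\epsilon_j)).
\end{equation}

The function $g=\chi_jv^*$ belongs to $C^1_c(\RR^n)$ and vanishes on $\Sigma$. Hence $\int_{\Omega^\pm}\nabla u^\pm\cdot\nabla g=0$. Also, $u^\pm\Delta g$ is bounded in $\Omega^\pm$. Integrating by parts against $(u^\pm-t)_+$ and letting $t\downarrow0$, we find that $\int_{\Omega^\pm}u^\pm\Delta g=0$. In other words,
\[ \Phi_{j+1}^\pm-\Phi_j^\pm=\int_{\Omega^\pm}w^\pm\chi_jv\Delta v^*=w_j^\pm\big(I_j^\pm(v)+O(\epsilon_j^2)\big), \]
where the last step uses Lemma \ref{l:ratio} again. With \eqref{e:Phi}, this gives
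\[ \log\Phi_{j+1}^\pm-\log\Phi_j^\pm=I_j^\pm(v)/a_j^\pm+O(\epsilon_j^2). \]

Put $D_j=\log(\Phi_j^+/a_j^+)-\log(\Phi_j^-/a_j^-)$. By \eqref{e:I} and \eqref{e:kappa}, $|D_{j+1}-D_j|\leq C\epsilon_j^2$. By \eqref{e:eps}, $D_j$ has a limit $D$, and $|D_j-D|\leq C\epsilon_j$. Finally, if $r_{j+1}\leq|Q|\leq r_j$, then $\log h(Q)=-D_j+O(\epsilon_j)$ by \eqref{e:Phi} and Lemmas \ref{l:ratio} and \ref{l:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dini}(a)]
Set $h(0)=e^{-D}$. In view of Lemma \ref{l:geometry}, only the modulus of continuity remains to be checked. Let $Q,Q'\in\Sigma$, with $t=|Q-Q'|\in(0,1]$ and $r=|Q|\geq|Q'|$.

If $t\leq c\min(r,r^2)$, then $t/r\leq\sqrt t$. Lemma \ref{l:ratio} and \eqref{e:alpha} give
\[ |\log h(Q)-\log h(Q')|\leq Ct^{\alpha(r/2)/2}\leq C_\mu\,\mu(t). \]
Otherwise $r\leq C\sqrt t$. By Lemma \ref{l:ratio}, the bound in Lemma \ref{l:origin} extends to $|Q|\leq C$. Applying it at both points and using \eqref{e:eps}, we get
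\[ |\log h(Q)-\log h(Q')|\leq C\epsilon(C\sqrt t)\leq C\epsilon(\sqrt t)\leq C\mu(t).\qedhere \]
\end{proof}

\section{Open Questions and Further Directions}

Theorem \ref{t:main} concerns a single point. We have not addressed the size of the set of points with non-unique blow-ups, which is the subject of \cite[Question 4.1]{BET3}. It would also be natural to prescribe the blow-ups along a whole stratum.

\begin{question}
Let $\cC$ be as in Theorem \ref{t:main}(ii), with $d\geq2$. How large can the set of $Q$ with $\Tan(\partial\Omega,Q)=\{\Sigma_p:p\in\cC\}$ be, in terms of the translation symmetries of the members of $\cC$?
\end{question}

The second condition in \eqref{e:mu} excludes moduli that drop to H\"older size along a sequence of scales. We use it in choosing the speed, and because the exponents $\alpha_k$ may tend to zero.

\begin{question}
Does Theorem \ref{t:dini}(a) hold for every concave modulus $\mu$ that fails the Dini condition?
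\end{question}

\end{document}
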